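\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\defeq}{\triangleq}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{On the Exact Order of Capacity in\\ Arbitrary Wireless Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\"Ozg\"ur, L\'ev\^eque, and Tse (2007) showed that an extended wireless
network of $n$ randomly placed nodes with path-loss exponent
$\alpha\in(2,3]$ has per-node capacity $n^{1-\alpha/2+o(1)}$. Niesen,
Gupta, and Shah (2009) extended this to all placements with a minimum
separation. The known schemes lose a factor $2^{\Omega(\sqrt{\log n})}$,
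and the known converses lose a power of $\log n$.

We prove that for every $\alpha>2$, every placement of distinct nodes,
and every source-destination pairing, a constant multiple of
$n^{1-\alpha/2}$ is achievable under fast or slow fading. No separation
between nodes is needed. For $\alpha\in(2,3)$ we prove a matching
converse under random pairing, for separated as well as for random
placements. The capacity in this range is therefore
$\Theta(n^{1-\alpha/2})$. For $\alpha\geq3$ the same order is exact for
the worst placement. For an individual separated placement at $\alpha=3$,
our bounds differ by one factor of $\log n$. For $\alpha>3$ we also
determine, up to a constant, the worst-case capacity of placements that
are regular at a given, at least polylogarithmic, resolution.
\end{abstract}

\begin{IEEEkeywords}
Arbitrary node placement, capacity scaling, cooperative communication,
hierarchical relaying, transport capacity, wireless networks.
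\end{IEEEkeywords}

\section{Introduction}

Let $n$ nodes lie in a square of area $n$, and let received power decay
with distance $r$ as $r^{-\alpha}$. Every node sends one message and
receives one. Write $\rho^*(n)$ for the largest rate at which all $n$
messages can be delivered. For $\alpha\in(2,3]$ the exponent of
$\rho^*(n)$ is known, but the upper and lower bounds differ by a factor
that grows faster than any power of $\log n$. This paper asks how much of
that factor is real.

\subsection{Related Work}

The study of $\rho^*(n)$ goes back to Gupta and Kumar \cite{gup}.
Information-theoretic converses for strong attenuation were obtained in
\cite{xie,jov} by bounding the transport capacity, that is, the sum of
rate times distance. For random placement and $\alpha\in(2,3]$,
\"Ozg\"ur, L\'ev\^eque, and Tse \cite{ozg} introduced hierarchical
cooperation and determined $\rho^*(n)$ to within $n^{\pm\varepsilon}$.

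The work closest to ours is that of Niesen, Gupta, and Shah \cite{ngs}.
For any placement with constant minimum separation, random pairing,
$\alpha\in(2,3]$, and $\delta\in(0,1/2)$, their Theorems 1 and 2 give
\begin{equation}\label{eq:ngs}
 2^{-O(\log^{1/2+\delta}n)}\,n^{1-\alpha/2}
 \leq\rho^*(n)\leq O(\log^6n)\,n^{1-\alpha/2}.
\end{equation}
Their lower bound holds for all $\alpha>2$ and all pairings.

Later work optimized the depth and the cluster sizes of the hierarchy for
random or grid placements \cite{gha,xie2,hon}. The resulting loss is
$2^{\Theta(\sqrt{\log n})}$, and to our knowledge no smaller loss was
known for extended networks. Extensions to other power levels \cite{ojt}
and to general traffic \cite{ngs2} also leave unbounded gaps. For
\emph{dense} networks under fast fading, Niesen \cite{nie} obtained a
constant per-node rate by interference alignment. That scheme has no
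array gain, so in an extended network its direct links only yield order
$n^{-\alpha/2}$.

\subsection{Our Contributions}

We replace the loss factor on the left of \eqref{eq:ngs} by a constant
for every $\alpha>2$, and we drop the separation hypothesis. We replace
the factor on the right by a constant for $\alpha<3$ and by $O(\log n)$
for $\alpha=3$. We also remove the corresponding losses from the results
of \cite{ngs} for $\alpha>3$, at all but very fine resolutions.

The main idea is to account for time and energy separately. Earlier
hierarchies were tuned to minimize time, which calls for a growing
branching factor. An extended network, however, is limited by energy and
has time to spare. With a large \emph{constant} branching factor, the
energy spent on successive levels decreases geometrically, while the time
stays below $n^\varepsilon$.

The relaying architecture, with matched filters and transmit
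beamforming, is that of \cite{ngs}. To dispense with separation, we adapt
square-root power control and its $\log\log$ analysis from the link
scheduling literature \cite{fan,hal}, and a smallest-disc argument used
for semi-separated pairs in computational geometry \cite{aba}. The
converse averages over parallel cuts, in the spirit of transport capacity
bounds, and uses a matrix norm estimate of Bandeira and van Handel
\cite{bvh}.

\subsection{Organization}

Section~\ref{sec:model} fixes the model and Section~\ref{sec:results}
states the results. The scheme is outlined in Section~\ref{sec:scheme}
and analyzed in Section~\ref{sec:analysis}.
Sections~\ref{sec:p1}--\ref{sec:p4} prove the four theorems.
Sections~\ref{sec:discussion} and~\ref{sec:conclusions} discuss what
remains open.

\section{Model}\label{sec:model}

Logarithms are to base $2$. The letter $C$ denotes constants depending
only on $\alpha$. The letter $K$ denotes constants that may also depend
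on the other fixed parameters of a statement. Neither depends on $n$ or
on the placement, and unless indexed they may change from line to line.
We write $\norm{\cdot}$ for the Euclidean and the operator norm.

The channel is that of \cite{ozg,ngs}. A \emph{placement} $V(n)$ is a set
of $n\geq2$ distinct points in $[0,\sqrt n]^2$, and $r_{u,v}$ is the
distance between $u$ and $v$. In slot $t$, node $v$ receives
\[
 y_v[t]=\sum_{u\neq v}h_{u,v}[t]x_u[t]+z_v[t],\qquad
 h_{u,v}[t]=r_{u,v}^{-\alpha/2}\exp(\sqrt{-1}\,\theta_{u,v}[t]).
\]
Here $\alpha>2$, the noises are independent standard complex Gaussians,
and every node has average power at most $1$. For each $t$, the entries
of $\bm\theta[t]=(\theta_{u,v}[t])$ are independent and uniform on the
circle, and all nodes know them at time $t$.\footnote{See \cite{fra} for
the physical limits of the independent-phase model.} Under \emph{slow
fading}, $\bm\theta[t]$ is constant in $t$. Under \emph{fast fading}, the
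matrix-valued process $\bm\theta[t]$ is stationary and ergodic.

A \emph{traffic matrix} $\lambda$ assigns a rate $\lambda_{u,w}\geq0$ to
each ordered pair of nodes. Its \emph{load} is its largest row or column
sum. For a permutation matrix $\lambda$, let $\rho^*(n)$ be the supremum
of those $\rho$ for which $\rho\lambda$ is achievable.

A placement has \emph{minimum separation} $r_{\min}$ if all distances are
at least $r_{\min}$. Our converse needs less. Call $V(n)$
\emph{$\kappa$-spread} if all distances are at least $n^{-\kappa}$ and
every disc of radius $t\geq1$ contains at most $\kappa(t^2+\log n)$
nodes. Minimum separation implies this with $\kappa$ depending only on
$r_{\min}$. A uniformly random placement is $\kappa$-spread for an
absolute constant $\kappa$ with probability $1-o(1)$. Indeed, the
expected number of pairs closer than $1/n$ is $O(1/n)$, and the Chernoff
bound controls the node counts in all grid squares of side
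$1,2,4,\ldots$.

\section{Main Results}\label{sec:results}

\subsection{Low Path Loss Regime $\alpha\in(2,3]$}

The achievability result is valid for all $\alpha>2$ and makes no
assumption on the placement.

\begin{theorem}\label{thm:ach}
For every $\alpha>2$ there is a constant $K_1$ such that, under fast
fading, for every $n$, every placement $V(n)$, and every permutation
traffic matrix,
\[
 \rho^*(n)\geq K_1^{-1}n^{1-\alpha/2}.
\]
Under slow fading, for every placement, this holds for all permutation
traffic matrices simultaneously with probability at least
$1-K_1\exp(-n^{1/K_1})$.
\end{theorem}

For the converse, put $\Delta_\alpha(n)\defeq1$ if $\alpha<3$, and
$\Delta_3(n)\defeq\log n$.

\begin{theorem}\label{thm:conv}
For every $\alpha\in(2,3]$ and $\kappa\geq1$ there is a constant $K_2$
with the following property. For every $\kappa$-spread placement, all
achievable traffic matrices satisfy
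\begin{equation}\label{eq:transport}
 \sum_{u,w}\lambda_{u,w}r_{u,w}\leq K_2\Delta_\alpha(n)\,n^{(5-\alpha)/2}.
\end{equation}
This holds surely under fast fading and with probability $1-o(1)$ under
slow fading. In both cases, for a uniformly random permutation traffic
matrix, with probability $1-o(1)$,
\[
 \rho^*(n)\leq K_2\Delta_\alpha(n)\,n^{1-\alpha/2}.
\]
\end{theorem}

Thus, for $2<\alpha<3$ and random pairing, with high probability
\[
 \rho^*(n)=\Theta(n^{1-\alpha/2}),
\]
both for every placement with constant minimum separation, as in
\cite{ngs}, and for random placement, as in \cite{ozg}.

\subsection{High Path Loss Regime $\alpha>3$}

Divide $[0,\sqrt n]^2$ into square cells of side $d$, where $\sqrt n/d$
is an integer and boundary points are assigned to a single cell.
Following \cite{ngs}, a placement is \emph{$\mu$-regular at resolution
$d$} if each cell has at least $\mu d^2$ nodes. The next two theorems
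sharpen Theorems 3--5 of \cite{ngs}.

\begin{theorem}\label{thm:cmh}
For every $\alpha>2$ and $\mu,r_{\min}\in(0,1]$ there is a constant $K_3$
with the following property. Let $n\geq K_3$ and $d\geq\log^{K_3}n$, and
let $V(n)$ have minimum separation $r_{\min}$ and be $\mu$-regular at
resolution $d$. Then for every permutation traffic matrix
\[
 \rho^*(n)\geq K_3^{-1}d^{3-\alpha}n^{-1/2},
\]
surely under fast fading and with probability $1-o(1)$ under slow fading.
\end{theorem}

\begin{theorem}\label{thm:adv}
For every $\alpha>2$ there is a constant $K_4$ with the following
property. Let $n\geq K_4$, let $d^2$ be an integer, and assume that
$d=\sqrt n$, or that $\alpha>3$ and $\log n\leq d\leq\sqrt n$. There is a
placement with minimum separation $1/2$, $1$-regular at resolution $d$,
for which a uniformly random permutation traffic matrix has
\[
 \rho^*(n)\leq K_4d^{3-\alpha}n^{-1/2}
\]
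with probability $1-o(1)$, under either fading model.
\end{theorem}

The case $d=\sqrt n$ shows that Theorem~\ref{thm:ach} is optimal up to
its constant for \emph{every} $\alpha>2$, including $\alpha=3$.

\section{Hierarchical Relaying with Constant Branching}\label{sec:scheme}

\subsection{Construction}

We order the nodes along a space-filling curve. A cluster is a run of
consecutive nodes. It is cut into $\gamma$ shorter runs of equal
cardinality, and the more compact half of these serve as relays. Every
message is spread evenly over the relay nodes in a multiple access phase
and is delivered from them in a broadcast phase. In both phases the nodes
of a relay run act as an antenna array. To do so they exchange a constant
number of bits per message bit. This exchange is an instance of the
original problem within the run, and we solve it recursively.

Fix the phases for now. Say that $\lambda$ has \emph{cost} $(T,E)$ if, as
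$N\to\infty$, one can deliver $\lambda_{u,w}N$ bits from $u$ to $w$ for
all pairs, using $(T+o(1))N$ slots and energy at most $(E+o(1))N$ per
node, with error probability tending to zero uniformly over the messages.
Costs add when schemes are run in succession. If $\lambda$ has cost
$(T,E)$, then $\lambda/\max\{T,E\}$ is achievable, by inserting idle
slots.

We let the nodes share randomness. The energy limits will be enforced for
every realization, so a realization with small average error probability
can be fixed at the end. The number of steps in the scheme does not
depend on $N$. Hence, by the union bound, each step may be analyzed as if
all its inputs had been delivered correctly.

\begin{proposition}\label{prop:main}
For all $\alpha>2$, $\varepsilon>0$, and $M\geq1$ there are $K,\nu>0$
with the following property. Let $G_1,\ldots,G_k$ be disjoint subsets of
$V(n)$, each with between $m$ and $Mm$ nodes. Suppose $G_i\subset Q_i$,
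where the $Q_i$ are squares of side $s$ with disjoint interiors. Then
there is a closed set $\mc G$ of phase matrices with
\[
 \Pp(\bm\theta\notin\mc G)\leq Kn^3\exp(-m^\nu/K)
\]
such that, for $\bm\theta\in\mc G$, every traffic matrix of load at most
$1$ whose pairs each lie within one $G_i$ has cost
\[
 \bigl(Km^\varepsilon\log^2n,\ Ks^\alpha/m\bigr).
\]
\end{proposition}

\subsection{Achievable Rates}

Here is the calculation behind Proposition~\ref{prop:main}, informally. A
cluster at depth $\ell$ has $m\gamma^{-\ell}$ nodes and diameter
$O(s(2/\gamma)^{\ell/2})$. Its energy per bit is path loss divided by
array gain, which is of order
$\gamma(s^\alpha/m)(2^{\alpha/2}\gamma^{1-\alpha/2})^\ell$. It carries
$C^\ell$ bits per message bit, where $C$ does \emph{not} depend on
$\gamma$. Since $\alpha>2$, a large constant $\gamma$ makes the sum over
$\ell$ converge. The time is governed by
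$C^{\log m/\log\gamma}$, a small power of $m$.

\section{Analysis of the Relaying Scheme}\label{sec:analysis}

This section proves Proposition~\ref{prop:main}. We use one result on
random matrices.

\begin{lemma}\label{lem:norm}
Let $\bm A$ have at most $n\geq2$ rows and columns, and entries with
fixed moduli and independent uniform phases. Let $\sigma_*$ be the
largest modulus, and let $\sigma$ be the largest Euclidean norm of a row
or column. There is an absolute constant $C_0$ such that for all
$\tau\geq\log n$
\[
 \Pp\bigl(\norm{\bm A}^2>C_0(\sigma^2+\tau\sigma_*^2)\bigr)\leq e^{-\tau}.
\]
\end{lemma}
\begin{proof}
Treat the real and imaginary parts separately. Each has independent
centered entries bounded by the given moduli. Its expected norm is
$O(\sigma+\sigma_*\sqrt{\log n})$ by \cite[Corollary 3.3]{bvh}. Its norm
is a convex $1$-Lipschitz function of the entries, so it exceeds its mean
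by $x$ with probability at most $\exp(-x^2/8\sigma_*^2)$
\cite[Theorem 6.10]{blm}.
\end{proof}

Put
\[
 \nu\defeq\min\{\varepsilon/3,\ (\alpha-2)/8,\ 1/2\}.
\]
Let $\gamma$ be a large even constant, chosen in
Section~\ref{sec:recursion}. Constants called $C$ do not depend on it. We
may assume that $m$, and hence $n$, is large, since otherwise the
probability bound is vacuous for large $K$.

We may also assume that $\abs{G_i}=m$ is a power of $\gamma$. To see
this, let $m'$ be the largest power of $\gamma$ not exceeding $m$, and
cut each $G_i$ into at most $4\gamma M$ blocks of at most $m'/2$ nodes.
Serve the pairs of blocks one after another, each time enlarging their
union to exactly $m'$ nodes of $G_i$. This only changes $K$.

Set
\[
 m_\ell\defeq m\gamma^{-\ell},\qquad
 s_\ell\defeq s(2/\gamma)^{\ell/2},\qquad \eta\defeq m^{-\nu},
\]
and let $L$ be the largest integer with $m_L\geq m^\nu$. Then
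$m_L\leq\gamma m^\nu$.

\subsection{Setting up Relays}

Let $\phi_i:[0,s^2]\to Q_i$ be the Hilbert curve \cite{sag}. For every
$j$ it maps the $4^j$ equal subintervals of $[0,s^2]$ onto the $4^j$
dyadic subsquares of $Q_i$, and consecutive intervals go to squares
sharing a side. Choosing $j$ maximal with $\abs{t-t'}\leq4^{-j}s^2$ gives
\[
 \norm{\phi_i(t)-\phi_i(t')}\leq5\abs{t-t'}^{1/2}.
\]
Give each $v\in G_i$ a parameter $t_v$ with $\phi_i(t_v)=v$, and order
$G_i$ by these parameters. The \emph{range} of a run $G$ of consecutive
nodes is the smallest interval containing their parameters. Let $D_G$ be
the square root of its length. Then $G$ has diameter at most $5D_G$.

The \emph{clusters} of level $0$ are the sets $G_i$. A cluster $G$ of
level $\ell$ has $m_\ell$ nodes, and is \emph{tiny} if
$D_G<2^{-n}s_\ell$. If $G$ is not tiny and $\ell<L$, cut it into $\gamma$
runs of $m_{\ell+1}$ nodes, called its \emph{parts}. The $\gamma/2$ parts
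with the smallest values of $D$ are its \emph{relay parts}. These are the
clusters of level $\ell+1$. The parts have disjoint ranges, so a relay
part $R$ satisfies $D_R^2\leq2D_G^2/\gamma$. By induction,
\[
 D_G\leq s_\ell\quad\text{for every cluster $G$ of level $\ell$.}
\]

Distances within a cluster may vary without bound. The next lemma allows
us to equalize the gains by attenuating signals at the nodes. Write
$p\defeq m_{\ell+1}$ and $q\defeq\lfloor p/65\rfloor$. As $m$ is large,
$q\geq2$ and $p\leq130q$.

\begin{lemma}\label{lem:links}
Let $R$ be a relay part of $G$, and let $U$ be another part. There are a
partition $U=U_1\cup U_2$ and sets $R_1,R_2\subset R$ of $q$ nodes each
such that, for each $i$, one can choose $a_u,b_v\in(0,1]$ with
\[
 1\leq(15D_G)^{\alpha/2}a_ub_v\,r_{u,v}^{-\alpha/2}\leq3^{\alpha/2}
 \qquad(u\in U_i,\ v\in R_i).
\]
\end{lemma}
\begin{proof}
Take a smallest closed disc containing at least $q$ nodes of $R$. Let $o$
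be its center and $\varrho>0$ its radius, and let $R_1$ consist of $q$ of
these nodes. The concentric disc of radius $4\varrho$ is covered by $64$
squares of side $\varrho$. By minimality, each has fewer than $q$ nodes
of $R$. So we can choose $R_2$ outside this larger disc.

Let $U_1$ be the nodes of $U$ farther than $2\varrho$ from $o$, and let
$U_2$ be the rest. Put $\bar r=\frac32r_{u,o}$ on $U_1\times R_1$ and
$\bar r=\frac32r_{v,o}$ on $U_2\times R_2$. In both cases the triangle
inequality gives
\[
 r_{u,v}\leq\bar r\leq3r_{u,v}\leq15D_G.
\]
Take $a_u=(\bar r/15D_G)^{\alpha/2}$ and $b_v=1$ in the first case. Take
$a_u=1$ and $b_v=(\bar r/15D_G)^{\alpha/2}$ in the second.
\end{proof}

Call $(U_i,R_i)$ a \emph{link}, with \emph{users} $U_i$ and \emph{array}
$R_i$. Its normalized gains are
\[
 g_{u,v}\defeq(15D_G)^{\alpha/2}a_ub_vh_{u,v},\qquad
 g_{v,u}\defeq(15D_G)^{\alpha/2}a_ub_vh_{v,u}.
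\]
Their moduli lie in $[1,3^{\alpha/2}]$. Let $\mc G$ be the closed set of
phase matrices for which every link of every cluster $G$ satisfies
\begin{align}
 \max\bigl\{\norm{(g_{u,v})}^2,\norm{(g_{v,u})}^2\bigr\}
   &\leq2C_03^\alpha p, \label{eq:g1}\\
 \Bigl|\sum_{v\in R_i}\bar g_{u,v}b_vh_{j,v}\Bigr|^2
   &\leq\eta^{-1}\sum_{v\in R_i}\abs{g_{u,v}h_{j,v}}^2
   \qquad(u\in U_i,\ j\in V(n)\setminus G). \label{eq:g2}
\end{align}
By Lemma~\ref{lem:norm} for matrices of size at most $p$, with $\tau=p$,
condition \eqref{eq:g1} fails with probability at most $2e^{-p}$. Given
the $g_{u,v}$, Hoeffding's inequality for the real and imaginary parts
shows that an instance of \eqref{eq:g2} fails with probability at most
$4e^{-1/(4\eta)}$. Each node is a user of at most $\gamma L$ links.
Therefore
\begin{equation}\label{eq:prob}
 \Pp(\bm\theta\notin\mc G)\leq6\gamma Ln^2\exp(-m^\nu/4).
\end{equation}
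From now on we fix $\bm\theta\in\mc G$.

\subsection{Spatial Re-Use}

Fix a level $\ell$ and consider only its clusters that are not tiny. Give
each a power level and an interference tolerance,
\[
 P_G\defeq(s_\ell D_G)^{\alpha/2}\leq s_\ell^\alpha,\qquad
 I_G\defeq P_G/D_G^\alpha\geq1.
\]
This is the square-root assignment of \cite{fan,hal}. Let $r_{G,G'}$ be
the least distance between a node of $G$ and a node of $G'$.

\begin{lemma}\label{lem:reuse}
These clusters can be split into at most
$\chi\defeq C\eta^{-1}\log^2n$ classes such that, for each $G$,
\begin{equation}\label{eq:reuse}
 \sum_{G'\neq G\text{ in the class of }G}P_{G'}\,r_{G,G'}^{-\alpha}
 \leq\eta I_G.
\end{equation}
\end{lemma}
\begin{proof}
Define the symmetric weight
$\omega(G,G')\defeq(D_GD_{G'}/r_{G,G'}^2)^{\alpha/2}$. Then
\eqref{eq:reuse} says that the weights from $G$ to its class sum to at
most $\eta$.

We start with a packing bound. Let $0<\delta\leq s$ and $\beta\geq1$. We
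claim that at most $C\beta^2$ clusters with $D\geq\delta$ have a node in
a given disc of radius $7\beta\delta$. Consider the dyadic subsquares of
all the $Q_i$ whose side lies in $(\delta/2,\delta]$. At most $C\beta^2$
of them meet the disc. Each corresponds to a parameter interval of length
at most $\delta^2$. Such an interval meets at most two of any family of
disjoint ranges of length at least $\delta^2$. The claim follows.

Now fix $G$ and put $\delta_j\defeq2^{2^j-1}D_G$, so that
$\delta_0=D_G$ and $\delta_{j+1}D_G=2\delta_j^2$. Since $G$ is not tiny,
every $G'$ with $D_{G'}\geq D_G$ has $D_{G'}\in[\delta_j,\delta_{j+1})$
for some $0\leq j\leq\log(n+1)$. If in addition
$\omega(G,G')\geq\beta^{-\alpha}$, then
\[
 r_{G,G'}^2\leq\beta^2D_GD_{G'}\leq2\beta^2\delta_j^2.
\]
Thus $G'$ has a node within
$\sqrt2\beta\delta_j+5D_G\leq7\beta\delta_j$ of a fixed node of $G$. By
the packing bound there are at most $C\beta^2\log n$ such $G'$ in total.
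Taking $\beta=2^{i+1}$ and using $\alpha>2$,
\[
 \sum_{G'\neq G:\,D_{G'}\geq D_G}\min\{1,\omega(G,G')\}
 \leq C\log n\sum_{i\geq0}4^{i+1}2^{-i\alpha}\defeq\Lambda=O(\log n).
\]

Use the truncated weights $\min\{1,\omega\}$. In any family of clusters,
the total weight from a member to the others is on average at most
$2\Lambda$. So it is at most $4\Lambda$ for at least half of the members.
Split these into $\lceil4\Lambda/\eta\rceil$ classes so as to minimize
the total weight inside classes. No member gains by changing class, so
its weight to its own class is at most $\eta$. As $\eta<1$, no weight
inside a class was truncated. Remove these members and repeat. After at
most $1+\log n$ rounds no cluster is left.
\end{proof}

The classes take turns. Within a class all clusters follow the same
timetable, and each has at most one active link at a time.

All transmissions in these clusters use scrambled binary symbols. A coded
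symbol $c\in\{\pm1\}$ is sent as $\xi=c\psi$, where $\psi$ is a fresh
shared uniform sign. Messages are padded with dummy bits when necessary.
The symbols $\xi$ are then independent and uniform over users and slots,
whatever the messages are.

\begin{lemma}\label{lem:binary}
Suppose that in each slot a receiver obtains $\Gamma\xi+\zeta$ with a
fixed $\Gamma\geq1$. Suppose the pairs $(\xi,\zeta)$ are i.i.d.\ over
slots and independent of the data, with $\E[\xi\zeta]=0$ and
$\E\abs\zeta^2\leq C$. Then $B$ bits can be conveyed in
$2\lceil10C\rceil B$ slots, with error probability tending to zero as
$B\to\infty$.
\end{lemma}
\begin{proof}
Multiplying by $\psi$ gives $c(\Gamma+\xi\zeta)$. Repeat each coded
symbol $\lceil10C\rceil$ times and take the sign of the sum of the real
parts. By Chebyshev's inequality, this produces a binary symmetric
channel with crossover probability at most $1/10$. Its capacity exceeds
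$1/2$.
\end{proof}

For quantization we use \emph{random rounding}. The real and imaginary
parts of a complex number $f$ are independently rounded to adjacent
integers so that the result $\hat f$ has conditional mean $f$. Rounding
errors have variance at most $1/2$ and are uncorrelated with the inputs
and with each other. A signed unary code describes $\hat f$ in at most
$2\abs{\hat f}+4$ bits. Hence an i.i.d.\ sequence with bounded second
moment needs a bounded number of bits per sample, with probability
tending to one. If a description is too long, we declare an error.

\subsection{Multiple Access Phase}

Consider a link $(U_i,R_i)$ of $G$, and a node $v^*$ of the relay part
$R\supset R_i$.

\begin{lemma}\label{lem:mac}
All users of the link can send $B$ bits each to $v^*$ in $CB$ slots,
using energy $CBP_G/q$ each, provided every array node can afterwards
deliver $CB$ bits to $v^*$.
\end{lemma}
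\begin{proof}
User $u$ transmits $x_u=\sqrt{P_G/q}\,a_u\xi_u$. The total power in $G$
is at most $130P_G$. Put $c_G\defeq(15^\alpha/I_G)^{1/2}$, and let
$\iota_v$ be the interference at $v$ from other clusters. Array node $v$
forms
\[
 f_v\defeq c_Gb_vy_v
 =q^{-1/2}\sum_{u\in U_i}g_{u,v}\xi_u+c_Gb_v(\iota_v+z_v).
\]
By \eqref{eq:reuse}, $\E\abs{\iota_v}^2\leq130\eta I_G$, so
$\E\abs{f_v}^2\leq C$. The node rounds $f_v$ and sends $\hat f_v$ to
$v^*$, which takes $C$ bits per slot. For each user $u$, node $v^*$
computes
\[
 q^{-1/2}\sum_{v\in R_i}\bar g_{u,v}\hat f_v=\Gamma_u\xi_u+\zeta_u,
 \qquad
 \Gamma_u\defeq q^{-1}\sum_{v\in R_i}\abs{g_{u,v}}^2\in[1,3^\alpha].
\]
The term $\zeta_u$ has four components, uncorrelated with each other and
with $\xi_u$. Noise contributes variance at most $45^\alpha$, and
rounding at most $3^\alpha/2$. By \eqref{eq:g1}, the other users of the
link contribute
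\[
 q^{-2}\sum_{u'\neq u}\Bigl|\sum_v\bar g_{u,v}g_{u',v}\Bigr|^2
 \leq q^{-2}\cdot2C_03^\alpha p\cdot3^\alpha q\leq C.
\]
By \eqref{eq:g2} and \eqref{eq:reuse}, the transmitters $j$ in the other
active clusters $G'$ contribute
\[
 \frac{c_G^2}{q}\sum_j\abs{x_j}^2\Bigl|\sum_v\bar g_{u,v}b_vh_{j,v}\Bigr|^2
 \leq\frac{130\cdot3^\alpha c_G^2}{\eta}\sum_{G'}P_{G'}r_{G,G'}^{-\alpha}
 \leq C.
\]
Lemma~\ref{lem:binary} now applies.
\end{proof}

\subsection{Broadcast Phase}

\begin{lemma}\label{lem:bc}
Node $v^*$ can send $B$ bits to each user of the link in $CB$ slots,
using energy $CBP_G/q$ at each array node, provided it can first deliver
$CB$ bits to every array node.
\end{lemma}
\begin{proof}
For each slot, $v^*$ computes
\[
 f_v\defeq q^{-1/2}\sum_{u\in U_i}\bar g_{v,u}\xi_u\qquad(v\in R_i),
\]
rounds it, and gives $\hat f_v$ to $v$. Node $v$ then transmits
$x_v=\sqrt{P_G/q}\,b_v\hat f_v$. By \eqref{eq:g1}, for all complex
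numbers $w_v$,
\begin{equation}\label{eq:cov}
 \E\Bigl|\sum_vw_v\hat f_v\Bigr|^2
 \leq\Bigl(\frac{\norm{(g_{v,u})}^2}{q}+\frac12\Bigr)\sum_v\abs{w_v}^2
 \leq C\sum_v\abs{w_v}^2.
\end{equation}
In particular $\E\abs{\hat f_v}^2\leq C$. The bounds on description
length and energy follow from the law of large numbers. A node that would
exceed its energy bound stays silent, and we declare an error.

User $u$ forms
\[
 c_Ga_uy_u=q^{-1/2}\sum_vg_{v,u}\hat f_v+c_Ga_u(\iota_u+z_u)
 =\Gamma_u\xi_u+\zeta_u,
\]
where $\Gamma_u=q^{-1}\sum_v\abs{g_{v,u}}^2\in[1,3^\alpha]$ and
$\E[\xi_u\zeta_u]=0$. The sum over $v$ has second moment at most $C$ by
\eqref{eq:cov}. Signals from different clusters are independent and
centered. Applying \eqref{eq:cov} in each of them gives
\[
 \E\abs{\iota_u}^2\leq C\sum_{G'}P_{G'}r_{G,G'}^{-\alpha}\leq CI_G.
\]
Hence $\E\abs{\zeta_u}^2\leq C$, and Lemma~\ref{lem:binary} applies.
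\end{proof}

\subsection{The Recursion}\label{sec:recursion}

We construct, from $\ell=L$ down to $0$, a cost $(T_\ell,E_\ell)$ valid
for all traffic of load at most $1$ within the clusters of level $\ell$.

\emph{Tiny clusters.} The nodes of all tiny clusters of level $\ell$
transmit one at a time with power $s_\ell^\alpha/m_\ell$, while the rest
of the network is silent. The signal-to-noise ratio is at least
$2^{\alpha n}/(5^\alpha m_\ell)\geq2^n$, so each transmission has rate at
least $n$. The total cost is at most $(1,s_\ell^\alpha/m_\ell)$.

\emph{The last level.} In each other cluster of level $L$, the nodes take
turns sending $\sqrt{P_G}\,\xi$ directly to their destinations. By
\eqref{eq:reuse}, the ratio of noise plus interference to signal is at
most $2\cdot5^\alpha$. Lemma~\ref{lem:binary} gives
\begin{equation}\label{eq:base}
 T_L\leq C\chi m_L,\qquad E_L\leq Cs_L^\alpha.
\end{equation}

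\emph{The other levels.} Let $G$ be a cluster of level $\ell<L$ that is
not tiny. Its relay parts contain $\gamma p/2$ nodes in all. Cut every
message into that many equal pieces, and route one piece through each
relay node $v^*$. Then each node has at most $B\defeq2N/(\gamma p)$ bits
to send to each $v^*$, and at most $B$ bits to receive from it.

If the node lies in the same part as $v^*$, these bits are handed
directly to level $\ell+1$. Otherwise we use Lemmas~\ref{lem:mac}
and~\ref{lem:bc}, with one block of $CB$ slots for each link and each
$v^*$ in the relay part of that link. For either phase we count as
follows.
\begin{itemize}
\item There are at most $\gamma^2p$ blocks. They take $C\gamma N$ slots
per class.
\item A node is a user in at most $\gamma p/2$ blocks and an array node
in at most $2\gamma p$ blocks. Its energy is therefore at most
$CNP_G/q\leq C\gamma Ns_\ell^\alpha/m_\ell$.
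\item For two given nodes $v,v^*$ of a relay part, at most $2\gamma$
blocks require $CB$ bits to pass between them. With the direct traffic,
this is at most $CN/p$ bits. So the traffic handed to level $\ell+1$ has
load at most $C$.
\end{itemize}
We run the multiple access blocks of all classes, then call level
$\ell+1$ twice (to collect the observations and to distribute the
beamformed symbols), and then run the broadcast blocks. Including the
tiny clusters, we obtain
\begin{equation}\label{eq:rec}
 T_\ell\leq C\gamma\chi+C_1T_{\ell+1},\qquad
 E_\ell\leq C\gamma s_\ell^\alpha/m_\ell+C_1E_{\ell+1},
\end{equation}
with a constant $C_1\geq2$ that depends only on $\alpha$.

Now choose $\gamma$ so that $\gamma^\nu\geq2^{\alpha/2}C_1$. Since
$\alpha/2-1\geq4\nu$,
\[
 C_1^\ell\,\frac{s_\ell^\alpha}{m_\ell}
 =\frac{s^\alpha}{m}\bigl(2^{\alpha/2}C_1\gamma^{1-\alpha/2}\bigr)^\ell
 \leq\frac{s^\alpha}{m}\gamma^{-3\nu\ell}.
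\]
Also $\gamma^{-3\nu L}m_L=m^{-3\nu}m_L^{1+3\nu}\leq\gamma^3$, because
$m_L\leq\gamma m^\nu$ and $1+3\nu\leq3$. Hence \eqref{eq:base} and
\eqref{eq:rec} give
\[
 E_0\leq C\frac{s^\alpha}{m}
 \Bigl(\gamma\sum_{\ell\geq0}\gamma^{-3\nu\ell}+\gamma^3\Bigr)
 \leq K\frac{s^\alpha}{m}.
\]
Finally, $C_1^L\leq m^\nu$, so
\[
 T_0\leq KC_1^L\chi m_L\leq Km^{3\nu}\log^2n\leq Km^\varepsilon\log^2n.
\]
Together with \eqref{eq:prob}, this proves Proposition~\ref{prop:main}.
\qed

\section{Proof of Theorem~\ref{thm:ach}}\label{sec:p1}

\subsection{Slow Fading}

Apply Proposition~\ref{prop:main} to the single set $G_1=V(n)$, with
$m=n$, $s=\sqrt n$, and $\varepsilon=(\alpha-2)/4$. For
$\bm\theta\in\mc G$, every permutation matrix has time and energy cost at
most $Kn^{\alpha/2-1}$. This gives the claimed rate. The probability
bound follows on taking $K_1$ large.

\subsection{Fast Fading}

The beamformed symbols must be prepared before the phases are revealed.
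As in \cite{ngs}, we deal with this by sorting the slots according to a
quantized channel state.

\begin{lemma}\label{lem:fast}
Suppose $\lambda$ has cost $(T,T)$ for every fixed $\bm\theta$ in a
closed set $\mc G$. Then $\Pp(\bm\theta\in\mc G)\lambda/(12T)$ is
achievable under fast fading.
\end{lemma}
\begin{proof}
For each $\bm\theta_0\in\mc G$ choose a code of some length $N_0$, with
rates at least $\lambda/(2T)$, energy at most $N_0$ per node, and maximal
error probability at most $1/20$. Suppose that in each slot the gain
matrix is changed by at most $\delta$ in operator norm. By the chain
rule, the relative entropy between the old and new laws of all received
signals is at most $\delta^2nN_0$ nats. By Pinsker's inequality, the
error probability is therefore at most $1/10$ whenever all phase matrices
stay in a small enough neighborhood of $\bm\theta_0$.

By compactness, $\mc G$ splits into finitely many Borel sets, each inside
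one such neighborhood. Run the code for each set repeatedly, using those
slots in which $\bm\theta[t]$ lies in that set. By ergodicity, the
fraction of these slots converges to the probability of the set.

Given the fading and the messages, the runs fail independently with
probability at most $1/10$. For each of the codes, protect every message
bit position across runs by a binary code of rate $1/6$ that corrects a
fraction $1/8$ of errors. Such codes exist by the Gilbert--Varshamov
bound. The overall error probability then tends to zero.
\end{proof}

For large $n$ we have $\Pp(\bm\theta\in\mc G)\geq1/2$, so
Lemma~\ref{lem:fast} gives the theorem. For bounded $n$, time division
suffices. \qed

\section{Proof of Theorem~\ref{thm:conv}}\label{sec:p2}

We first give estimates that hold for every $\alpha>2$ and every
$\kappa$-spread placement.\footnote{We do not use the MIMO bound in
Section VIII of the arXiv version of \cite{ngs}. Its proof assigns
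probability zero to a large channel norm, whereas nearly equal phases
give this event positive probability.}

Take a reliable code for $\lambda$, and let $(\bm x,\bm\theta)$ be the
input vector and the phases in a uniformly chosen slot. Then
$\E\abs{x_u}^2\leq1$ for all $u$. Under slow fading $\bm\theta$ is held
fixed. For $S\subset V(n)$ and $v\notin S$ put
\[
 \Pi_v(S)\defeq\E\Bigl[\bigl|{\textstyle\sum_{u\in S}}h_{u,v}x_u\bigr|^2
 \Bigm|\bm\theta\Bigr].
\]
Apply the cut-set bound \cite[Theorem 15.10.1]{cov}, with the fading
revealed to all nodes. Bound the entropy at each receiver by that of a
Gaussian, and use concavity of the logarithm. This gives, for all $S$ and
with the same $\bm x$,
\begin{equation}\label{eq:cut}
 \sum_{u\in S,\,w\notin S}\lambda_{u,w}
 \leq\sum_{v\notin S}\E\log\bigl(1+\Pi_v(S)\bigr).
\end{equation}
We have omitted a term that vanishes as the block length grows, since all
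bounds below are uniform in the code.

By the Cauchy--Schwarz inequality, $\E\Pi_v(S)\leq n^{2+\alpha\kappa}$.
So for any event $\mc B$ of probability at most $\beta$, Jensen's
inequality gives
\begin{equation}\label{eq:rare}
 \E\bigl[\mathbf 1_{\mc B}\log(1+\Pi_v(S))\bigr]
 \leq\beta\log(1+n^{2+\alpha\kappa}/\beta).
\end{equation}

\begin{lemma}\label{lem:far}
Consider at most $n^3$ matrices, each obtained from the gain matrix by
setting a fixed set of entries to zero. With probability at least
$1-n^{-\alpha}$, the following holds for each such matrix $\bm A$ and all
$t\geq1$. If $\bm A$ retains only pairs at distance at least $t$, then
\[
 \norm{\bm A}^2\leq K(t^{2-\alpha}+t^{-\alpha}\log n).
\]
\end{lemma}
\begin{proof}
It suffices to take $t$ equal to the least retained distance. Then
$\sigma_*^2\leq t^{-\alpha}$. Summing over dyadic annuli,
\[
 \sigma^2\leq\sum_{j\geq0}\kappa(4^{j+1}t^2+\log n)(2^jt)^{-\alpha}
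 \leq K(t^{2-\alpha}+t^{-\alpha}\log n).
\]
Apply Lemma~\ref{lem:norm} with $\tau=(\alpha+3)\log n$, and take a union
bound.
\end{proof}

Write $u_1$ for the first coordinate of $u$. For $t\geq0$, let $\bm H_t$
be the matrix whose $(v,u)$ entry is $h_{u,v}$ if $v_1-u_1>t$, and zero
otherwise. There are at most $n^2$ distinct such matrices. Let $\mc F$ be
the event of Lemma~\ref{lem:far} for them. Under slow fading we assume
that $\mc F$ occurs.

Apply \eqref{eq:cut} to $S_c\defeq\{u:u_1<c\}$. For $v\notin S_c$, the
sum in $\Pi_v(S_c)$ equals $(\bm H_t\bm x)_v$ with $t=v_1-c$. Integrating
over $c\in[0,\sqrt n]$ and changing variables separately for each $v$,
\[
 \sum_{u,w}\lambda_{u,w}(w_1-u_1)^+
 \leq\int_0^{\sqrt n}\sum_v
 \E\log\Bigl(1+\E\bigl[\abs{(\bm H_t\bm x)_v}^2\bigm|\bm\theta\bigr]\Bigr)dt.
\]
The range $t\leq1$ contributes at most $Kn\log n$, by \eqref{eq:rare}
with $\beta=1$. The complement of $\mc F$ contributes at most $K$, by
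\eqref{eq:rare} with $\beta=n^{-\alpha}$. For the rest, use
$\log(1+x)\leq2x$ and $\E\norm{\bm x}^2\leq n$ to get the bound
\[
 Kn\int_1^{\sqrt n}(t^{2-\alpha}+t^{-\alpha}\log n)\,dt
 \leq K\Delta_\alpha(n)\,n^{(5-\alpha)/2}.
\]
Adding the same estimate for the other three axis directions proves
\eqref{eq:transport}.

It remains to consider a random permutation. Choose
$\delta=\delta(\kappa)>0$ so that, for large $n$, every disc of radius
$\delta\sqrt n$ has at most $n/100$ nodes. Given $\lceil n/2\rceil$
sources, expose their destinations one at a time. Each lies within
$\delta\sqrt n$ of its source with conditional probability at most
$1/50$. So, except with probability $2^n50^{-n/2}=o(1)$, at least half of
the pairs are farther apart than $\delta\sqrt n$. Then
\eqref{eq:transport} gives
$\rho^*(n)\,\delta n^{3/2}/2\leq K\Delta_\alpha(n)n^{(5-\alpha)/2}$.
\qed

\section{Proof of Theorem~\ref{thm:cmh}}\label{sec:p3}

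We use the cooperative multi-hop routing of \cite{ngs}, with
Proposition~\ref{prop:main} implementing the hops. Every cell has between
$\mu d^2$ and $Kd^2$ nodes. Route each message along the row of cells
containing its source, and then along the column containing its
destination. Spread it evenly over the nodes of every cell it visits. At
most $Kd\sqrt n$ messages visit any cell. The resulting traffic, within
cells and between adjacent cells, therefore has load at most $K\sqrt n/d$.

Consider the four tilings of the plane by squares of side $2d$ that are
aligned with the cells. Any two adjacent cells lie in a common square of
one of them. Apply Proposition~\ref{prop:main} to the occupied squares of
each tiling, with $s=2d$, $m=\lceil\mu d^2\rceil$, and
$\varepsilon=(\alpha-2)/4$. If $K_3$ is large, the failure probability is
$o(1)$ and at most $1/2$, and $\log^2n\leq d^{(\alpha-2)/2}$. Both costs
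per unit load are then at most $Kd^{\alpha-2}$.

Pipeline the hops, using as many message blocks as there are steps in the
longest route. This loses at most a factor $2$. The permutation thus has
time and energy cost at most $Kd^{\alpha-3}\sqrt n$. This proves the
theorem for slow fading, and Lemma~\ref{lem:fast} gives it for fast
fading. \qed

\section{Proof of Theorem~\ref{thm:adv}}\label{sec:p4}

As in \cite{ngs}, the placement has an empty strip. In every cell leave
the central vertical band of width $d/4$ empty, and put $d^2$ nodes at
points of $\frac12\mathbb Z^2$, split as evenly as possible between the
two sides of the band. There is room for them since $d$ is large. The
bands of a middle column of cells form an empty strip with at least $n/5$
nodes on either side. Let $S$ be the nodes to its left. The number of
pairs from $S$ to $S^c$ is hypergeometric, with mean at least $4n/25$ and
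variance $O(n)$. So it is at least $n/8$ with probability $1-o(1)$.

Let $t_j\defeq2^jd/4$. Let $S_j$ be the nodes of $S$ whose distance from
the right edge of the strip lies in $[t_j,2t_j)$. Only those $j\geq0$
with $t_j\leq\sqrt n$ occur, and $\abs{S_j}\leq Kt_j\sqrt n$. Let
$\bm A_j$ be the gain matrix from $S_j$ to $S^c$. Since $d\geq\log n$, on
the event $\mc F$ of Lemma~\ref{lem:far} for these matrices we have
$\norm{\bm A_j}^2\leq Kt_j^{2-\alpha}$. By Minkowski's inequality,
\[
 \Bigl(\E\Bigl[\mathbf 1_{\mc F}\sum_{v\notin S}\Pi_v(S)\Bigr]\Bigr)^{1/2}
 \leq K\sum_j\bigl(t_j^{2-\alpha}\abs{S_j}\bigr)^{1/2}
 \leq Kn^{1/4}\sum_jt_j^{(3-\alpha)/2}
 \leq Kn^{1/4}d^{(3-\alpha)/2}.
\]
In the last step, the sum is geometric if $\alpha>3$ and has at most
three terms if $d=\sqrt n$. Now \eqref{eq:cut} and \eqref{eq:rare} give
\[
 \frac n8\,\rho^*(n)\leq K\sqrt n\,d^{3-\alpha}+Kn^{1-\alpha}\log n.
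\]
The first term is at least $Kn^{2-\alpha/2}$ and so absorbs the second.
\qed

\section{Discussion}\label{sec:discussion}

\subsection{The Exponent $\alpha=3$}

For an individual spread placement at $\alpha=3$, we have proved only
\[
 K^{-1}n^{-1/2}\leq\rho^*(n)\leq Kn^{-1/2}\log n.
\]
The lower bound is attained by the placement of Theorem~\ref{thm:adv}
with $d=\sqrt n$. We do not know the true order for the square grid. In
the grid, each of the roughly $\log n$ dyadic distance scales transfers
comparable power across a cut. Closing the gap appears to require either
a scheme that uses the same energy on many scales at once, or a converse
stronger than the cut-set bound.

\subsection{Minimum-Separation Requirement}

Some hypothesis on the placement is needed in Theorem~\ref{thm:conv}. If
all nodes lie within distance $2^{-n}$ of each other, time division alone
achieves a constant per-node rate. Theorem~\ref{thm:ach} shows that no
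such hypothesis is needed for achievability.

\subsection{Dense Networks}

With $s=1$, Proposition~\ref{prop:main} gives per-node rate
$\Omega(n^{-\varepsilon})$ for any $n$ distinct points in the unit
square. It does not give a constant rate, because time is then the scarce
resource. For a related reason, our constant $K_1$ grows without bound as
$\alpha\to2$.

\subsection{Comparison with \cite{ngs}}

A constant branching factor leads to $\Theta(\log n)$ levels, so the load
handed down may grow only by a constant factor per level. In \cite{ngs}
the broadcast quantizer uses order $(\ell+1)\log n$ bits per sample, and
the guaranteed fraction of relay squarelets decreases as $2^{-\ell}$.
Here the quantizer uses a constant number of bits, and half of the parts
are relays at every level. In addition, \cite{ngs} handles slow fading by
averaging over a growing number of relay squarelets. Conditions
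\eqref{eq:g1} and \eqref{eq:g2} instead make every link usable.

\section{Conclusions}\label{sec:conclusions}

For $2<\alpha<3$, the per-node capacity of an extended network is
$\Theta(n^{1-\alpha/2})$ for separated and for random placements, under
fast and slow fading. The overhead of cooperation therefore costs only a
constant factor. For every $\alpha>2$, this order is achievable for all
placements and is exact for the worst one. Two questions remain: the
factor $\log n$ for individual placements at $\alpha=3$, and whether
Theorems~\ref{thm:cmh} and~\ref{thm:adv} extend to all resolutions.

\end{document}
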